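\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{deflemma}[definition]{Definition-Lemma}

\newcommand{\dC}{\mathbb C}
\newcommand{\dF}{\mathbb F}
\newcommand{\dP}{\mathbb P}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}

\begin{document}

\title{A Kobayashi-Ochiai theorem for orbifolds\\
and the mirror partners of linear free divisors}
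\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective Deligne-Mumford stack, and let $\rho$ be the sum of the
numbers $\dim F+1$ over the components $F$ of its inertia stack. We prove that
$K_X+\rho L$ is nef for every ample line bundle $L$, and that it is ample unless $(X,L)$
is a weighted projective stack with $\cO(1)$. It follows that the Gau\ss-Manin system of a
reductive linear free divisor is the small quantum connection of at most one orbifold.
This orbifold is weighted projective, and the Bernstein polynomial decides whether it
exists.
\end{abstract}

\section{Introduction}

This paper gives a numerical characterization of weighted projective stacks and applies it
to a question in mirror symmetry. A reductive linear free divisor in $\dC^n$ and a generic
linear form define a Gau\ss-Manin system depending on a parameter $t$, and from it a family
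of Frobenius manifolds (\cite{dGMS}, \cite{Sev2}). For the normal crossing divisor, this
system is the small quantum connection of $\dP^{n-1}$, with Novikov variable $t$. The
introduction of \cite{Sev2} asks whether the other linear free divisors are also related
to the quantum cohomology of a variety or an orbifold. A single example can be settled
positively by exhibiting a partner, but a full answer needs control over all possible
partners. The rank of the system and the degree of $t$ are both equal to $n$. A partner
is therefore a Fano orbifold whose index is the dimension of its Chen-Ruan cohomology.

For manifolds, this situation is understood. By Kobayashi and Ochiai \cite{KO}, the index of
a Fano manifold $X$ is at most $\dim X+1$, with equality only for projective space. Fujita
\cite{Fuj} and Ionescu \cite{Ion} showed more generally that $K_X+(\dim X+1)L$ is ample for
every polarized manifold other than projective space with $\cO(1)$. For orbifolds the
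dimension gives no bound, since the weighted projective line $\dP(a,b)$ has index $a+b$.
We show that the right replacement for $\dim X+1$ is
$$
\rho(X):=\sum_F(\dim F+1),
$$
where $F$ runs over the components of the inertia stack. Our main result (theorem
\ref{theo:Main}) says that \emph{$K_X+\rho(X)L$ is ample for every polarized orbifold
$(X,L)$ except the weighted projective stacks $(\dP(w),\cO(1))$, for which it is trivial}.
There is no restriction on the dimension or on the stabilizer groups. In particular, the
index of a Fano orbifold is at most the dimension of its Chen-Ruan cohomology, and equality
characterizes weighted projective stacks. We deduce in theorem \ref{theo:Mirror} that
these are the only possible partners of linear free divisors, and we determine when a
partner exists. The discriminant of binary cubics, for instance, has none. This application
concerns the family over the $t$-line. We do not classify the other realizations that a
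single germ of Frobenius manifold may have after analytic continuation.

Mori theory on Deligne-Mumford stacks was developed by Chen and Tseng \cite{CT}.
Characterizations of ordinary projective space among singular varieties are given in
\cite{Chen} and \cite{FJLR}. The work closest to ours is that of Li and Zhou \cite{LZ}.
They treat orbifolds with ample tangent bundle, and they propose a characterization of
finite quotients of weighted projective spaces by the degrees and ages of all orbifold
rational curves. That statement is neither used nor proved here. Our hypothesis contains no
information on ages, that is, on how the stabilizers act on the tangent spaces, and
recovering these actions is a main part of the proof.

The proof counts curves on the affine cone over $X$ in positive characteristic. The lower
bound for the dimension of a space of curves is Mori's Frobenius argument \cite{Mori}. The
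upper bound counts Taylor coefficients, as in the theorem of Tsen and Lang, and the idea
of imposing conditions at many points goes back to Miyaoka and Mori \cite{MM}. In the
extremal case the two bounds differ by a constant. This yields curves with prescribed
orbifold behavior at almost all points of a large finite set. Such curves bound the
vanishing order of sections of $L^k$, and they determine the ages. We conclude with the
Riemann-Roch formula and a variant of Franz' independence lemma \cite{Franz}, used as in
the work of Atiyah and Bott \cite{AB} on cyclic group actions.

\section{Polarized orbifolds and curves on their cones}
\label{sec:Cones}

This section fixes the notation and establishes the two dimension estimates. We write
$\e(x)=\exp(2\pi ix)$, and $\langle x\rangle\in[0,1)$ is the fractional part of $x$.

\begin{deflemma}\label{def:Orbifold}
An orbifold is a connected, smooth and proper Deligne-Mumford stack $X$ over $\dC$ of
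dimension $d-1\geq1$, with projective coarse space $|X|$. It is polarized by a line bundle
$L$ if a power of $L$ comes from an ample line bundle on $|X|$.
\begin{enumerate}
\item
The connected components $F$ of the inertia stack $IX$ are called sectors. Let $\zeta(F)$
be the root of unity by which the automorphisms parametrized by $F$ act on $L$. Then
$\rho=\rho(X):=\sum_F(\dim F+1)$ is at most $\dim H^{\mathrm{ev}}(IX,\dC)$.
\item
Put $R=\bigoplus_{k\geq0}H^0(X,L^k)$ and $Y=\Spec R$. For $\mu\in\dQ$, let $Y_\mu\subset Y$
be the common zero set of the $R_k$ with $k\mu\notin\dZ$. Put
$$
\delta(\mu):=\dim Y_\mu,\qquad N(\mu):=\sum_{0\leq\nu<\mu}\delta(\nu),\qquad
\rho_0:=N(1).
$$
Then $\rho_0\leq\rho$. If $\rho_0=\rho$, then $Y\setminus0$ is smooth,
$X=[(Y\setminus0)/\Gm]$, every $Y_\mu$ is irreducible, and the sectors are the stacks
$[(Y_\mu\setminus0)/\Gm]$ with $\mu\in[0,1)$ and $\delta(\mu)>0$.
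\end{enumerate}
\end{deflemma}
\begin{proof}
The classes $c_1(L)^j$, $0\leq j\leq\dim F$, are non-zero on $F$, which gives 1. The variety
$Y\setminus0$ is the coarse space of the $\Gm$-torsor of $L$, and $Y_\mu$ is the fixed set
of $\e(\mu)\in\Gm$. A point over $x\in X$ lies in $Y_\mu$ iff some automorphism of $x$ acts
on $L$ by $\e(\mu)$. Hence $\delta(\mu)$ is the maximum of $\dim F+1$ over the sectors with
$\zeta(F)=\e(\mu)$, and it is zero if there are none. So $\rho_0\leq\rho$, with equality iff
$F\mapsto\zeta(F)$ is injective. In that case all stabilizers act faithfully on $L$, the
torsor equals its coarse space, and the remaining statements follow.
\end{proof}

The number $\delta(\mu)$ depends only on the denominator of $\mu$, and $\delta(0)=d$. For
$\dP(w)=[(\dC^d\setminus0)/\Gm]$, with weights $w_1,\ldots,w_d>0$ and $L=\cO(1)$, we get
$N(\mu)=\sum_i\lceil\mu w_i\rceil$ and $\rho=\sum_iw_i$, so that $K_X+\rho L=0$.

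The Riemann-Roch theorem for orbifolds (\cite{Kaw}, \cite{Toen}) states that
\begin{equation}\label{eq:RR}
\chi(X,L^k)=\sum_F\zeta(F)^kP_F(k)\qquad(k\in\dZ),
\end{equation}
where $P_F$ is a polynomial of degree $\dim F$ with leading coefficient
\begin{equation}\label{eq:Leading}
\frac{\int_Fc_1(L)^{\dim F}}{(\dim F)!\,\prod_\lambda(1-\lambda^{-1})}.
\end{equation}
Here $\lambda$ runs over the eigenvalues of the automorphism on the normal bundle of $F$.
For the untwisted sector, $P_X(k)=\int_Xe^{kc_1(L)}\mathrm{td}(X)$.

\begin{lemma}\label{lem:RR}
Put $\Pi(T)=\prod_{0\leq\mu<1}(1-\e(\mu)T)^{\delta(\mu)}$. Suppose that $\chi(X,L^{-k})=0$
for $0<k<\rho$. Then $\rho_0=\rho$, and
$$
\sum_{k\geq0}\chi(X,L^k)T^k=\frac{\chi(X,\cO_X)}{\Pi(T)},\qquad
(K_X+\rho L)\cdot L^{d-2}=0.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:RR}, the non-zero sequence $a_k=\chi(X,L^k)$ satisfies the linear recurrence
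of order $\rho_0$ whose coefficients are those of $\Pi$. It therefore has fewer than
$\rho_0$ consecutive zeros, so $\rho_0=\rho$. The recurrence and the vanishing of
$a_{-1},\ldots,a_{1-\rho}$ give the first formula. The sequence $a_{-\rho-k}$ satisfies the
same recurrence, because $\delta(\mu)=\delta(-\mu)$, and it has the same $\rho-1$
consecutive zeros. So it is proportional to $a_k$. The only sector with $\zeta(F)=1$ is
$X$, hence $P_X(-\rho-k)=(-1)^{d-1}P_X(k)$. The coefficient of $k^{d-2}$ gives the second
formula.
\end{proof}

Fix an integer $M>0$ with the following two properties. We have $\delta(\mu)=0$ unless
$M\mu\in\dZ$, and for each $\mu\in\dQ/\dZ$ there are
$f_{\mu,1},\ldots,f_{\mu,\delta(\mu)}\in R_M$ whose only common zero on $Y_\mu$ is $0$.

Several proofs use \emph{reduction modulo $p$}, in the following sense. The objects $X$,
$L$, $R$, $f_{\mu,i}$ and the finitely many other data of the proof are defined over a
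finitely generated subring of $\dC$. We pass to the geometric fibre over a sufficiently
general closed point. It is defined over an algebraically closed field $\dF$ whose
characteristic $p$ divides neither $M$ nor the order of a stabilizer. The dimensions
$\delta(\mu)$, the identity $|X|=\Proj R$, and the smoothness or irreducibility of the
finitely many spaces involved are preserved. We keep the same notation over $\dF$.

By a cone we mean an affine scheme of finite type with a $\Gm$-action contracting it to a
point $0$. All components of a cone contain $0$. Consequently, a homogeneous equation of
positive degree lowers the dimension by at most one. Moreover, no fibre of an equivariant
morphism of cones has larger dimension than the fibre over $0$.

\begin{deflemma}\label{def:Sections}
Let $C$ be a smooth projective curve over $\dF$, and $A$ a line bundle of degree
$\Lambda>0$ on it. Let $S(A)$ be the cone of graded algebra homomorphisms
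$$
\sigma:R\longrightarrow\bigoplus_{k\geq0}H^0(C,A^k).
$$
For $c\in C$, let $\ord_c\sigma$ be the minimum of $\ord_c(\sigma(f))/k$ over all $k>0$ and
$f\in R_k$. For an effective $\dQ$-divisor $\Delta=\sum\mu_c\,c$, let
$S(A,\Delta)=\{\sigma\,|\,\ord_c\sigma\geq\mu_c\text{ for all }c\}$.
\begin{enumerate}
\item
Choose a local parameter $z$ at $c$ and a local trivialization of $A$. If
$\ord_c\sigma\geq\mu$, then sending $f\in R_k$ to the coefficient of $z^{k\mu}$ in
$\sigma(f)$ defines a point $\sigma_{c,\mu}\in Y_\mu$. It is zero iff $\ord_c\sigma>\mu$.
In particular, $\ord_c\sigma\in\frac1M\dZ$ if $\sigma\neq0$.
\item
The subset $S(A,\Delta)\subset S(A)$ is the zero set of $\sum_cN(\mu_c)$ homogeneous
functions.
\item
If $\sum_c\lceil\mu_c\rceil\leq\Lambda$, then
\begin{equation}\label{eq:Upper}
\dim S(A,\Delta)\leq\rho_0\Lambda+d-\sum_cN(\mu_c).
\end{equation}
\end{enumerate}
\end{deflemma}
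\begin{proof}
The minimum defining $\ord_c\sigma$ is attained on a generator of $R$. If it is at least
$\mu$, then taking the coefficient of $z^{k\mu}$ is multiplicative, and it kills $R_k$ for
$k\mu\notin\dZ$. This shows 1.

Let $\varphi_{c,\nu,i}(\sigma)$ be the coefficient of $z^{M\nu}$ in $\sigma(f_{\nu,i})$. It
vanishes if $\ord_c\sigma>\nu$. If $\ord_c\sigma=\nu$, it equals
$f_{\nu,i}(\sigma_{c,\nu})$, which is non-zero for some $i$. So $\ord_c\sigma\geq\mu$ iff
the $N(\mu)$ functions $\varphi_{c,\nu,i}$ with $0\leq\nu<\mu$ vanish. This shows 2.

For 3., choose an integral divisor $\Delta'\geq\Delta$ of degree $\Lambda$ and a point $c_0$
outside its support. We have $N(a)=a\rho_0$ for integers $a\geq0$. Hence
$\rho_0\Lambda-\sum N(\mu_c)$ of the functions $\varphi$ cut out $S(A,\Delta')$ in
$S(A,\Delta)$, and $d$ more of them impose $\ord_{c_0}\sigma>0$. On the common zero set,
$\sigma(f)$ has more than $k\Lambda$ zeros for every $f\in R_k$ with $k>0$. This set is
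therefore $\{0\}$.
\end{proof}

Deformation theory gives an estimate in the other direction.

\begin{proposition}\label{prop:Nef}
Let $u:C_0\to X$ be a morphism from a smooth projective complex curve of genus $g$, with
$\ell=\deg u^*L>0$ and $\kappa=-\deg u^*K_X$. Reduce modulo $p$. Let $u_q:C\to X$ be the
composition of $u$ with a Frobenius morphism $C\to C_0$ of degree $q=p^e$, and put
$A=u_q^*L$.
\begin{enumerate}
\item
There is an irreducible closed subcone $S\subset S(A)$ with $\dim S\geq q\kappa+d-dg$, in
which the points induced by deformations of $u_q$ are dense.
\item
We have $\kappa\leq\rho_0\ell$. Hence $K_X+\rho_0L$ is nef.
\end{enumerate}
\end{proposition}
\begin{proof}
The stack $\Hom(C,X)$ is Deligne-Mumford and locally of finite type (\cite{Ols}). Its
dimension at $u_q$ is at least $\chi(C,u_q^*T_X)=q\kappa+(d-1)(1-g)$. The pairs consisting of
a morphism $u'$ and an isomorphism $u'^*L\cong A$ form a $\Gm$-torsor over a fibre of the
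map from $\Hom(C,X)$ to the Picard scheme of $C$. So this torsor has a component $H$ through
$u_q$ with
$$
\dim H\geq q\kappa+(d-1)(1-g)-g+1=q\kappa+d-dg.
$$
Pulling back sections gives a morphism $H\to S(A)$. It has finite fibres, because a
non-constant map $C\to|X|$ has only finitely many lifts to $X$ (\cite[theorem 1.4.1]{AV}).
Let $S$ be the closure of its image.

By \eqref{eq:Upper}, we get $q\kappa+d-dg\leq\rho_0q\ell+d$ for all $q$, and so
$\kappa\leq\rho_0\ell$. Every curve in $|X|$ has a finite cover which lifts to $X$. This
proves 2.
\end{proof}

\section{Characterization of weighted projective stacks}
\label{sec:Main}

We now examine the case where the two estimates meet. Up to and including proposition
\ref{prop:Ages}, we assume that \emph{$K_X+\rho L$ is not ample}.

Proposition \ref{prop:Nef} then forces $\rho_0=\rho$. So $Y\setminus0$ is smooth and the
$Y_\mu$ are irreducible. The class $K_X$ is the pull-back of the log canonical class of a
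klt pair on $|X|$. By the base point free theorem (\cite[theorem 3.3]{KM}), a multiple of
the nef class $K_X+\rho L$ is the pull-back of an ample line bundle under a morphism $\psi$
from $|X|$ to a projective variety. This morphism contracts a curve. We can therefore fix
$u$ as in proposition \ref{prop:Nef} with $\kappa=\rho\ell$. Put $\gamma=dg$. After
reduction modulo $p$ we have
\begin{equation}\label{eq:Lower}
\dim S\geq\rho\Lambda+d-\gamma,
\end{equation}
where $\Lambda=q\ell$ can be arbitrarily large, while $\gamma$ does not depend on $q$.

\begin{proposition}\label{prop:Interpolation}
Let $c_1,\ldots,c_\Lambda\in C$ be distinct points. For each $j$, choose $\mu_j\in[0,1)$ and
a $\Gm$-orbit $x_j\subset Y_{\mu_j}\setminus0$. Then there is a $\sigma\in S$ such that
$$
\ord_{c_j}\sigma=\mu_j\qquad\text{and}\qquad\sigma_{c_j,\mu_j}\in x_j
$$
for all but at most $2\gamma$ indices $j$.
\end{proposition}
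\begin{proof}
Put $\delta_j=\delta(\mu_j)$ and $a=\rho\Lambda+d-\sum_j(N(\mu_j)+\delta_j)$. By
\eqref{eq:Lower} and definition-lemma \ref{def:Sections}, 2., the cone
$S\cap S(A,\sum\mu_jc_j)$ has an irreducible component $V$ with
$\dim V\geq a+\sum\delta_j-\gamma$. Consider
$$
\Phi:V\longrightarrow\prod_jY_{\mu_j},\qquad\sigma\longmapsto(\sigma_{c_j,\mu_j})_j.
$$
The fibre over $0$ lies in $S(A,\sum(\mu_j+\frac1M)c_j)$, which has dimension at most $a$ by
\eqref{eq:Upper}. So all fibres have dimension at most $a$, and the image has codimension
at most $\gamma$.

Let $J$ be the set of those $j$ for which the projection of $\Phi(V)$ to the first $j$
factors has dimension exactly $\delta_j$ more than its projection to the first $j-1$
factors. At most $\gamma$ indices lie outside $J$. Counting transcendence degrees, and using
that the $Y_{\mu_j}$ are irreducible, we see that $V$ dominates $\prod_{j\in J}Y_{\mu_j}$.

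For a tuple of orbits $x'\in\prod_{j\in J}(Y_{\mu_j}\setminus0)/\Gm$, let $V_{x'}\subset V$
be the cone defined by $\sigma_{c_j,\mu_j}\in x'_j\cup\{0\}$ for all $j\in J$. For general
$x'$, dominance gives
$$
\dim V_{x'}\geq\dim V-\sum_{j\in J}(\delta_j-1)\geq a+|J|+\sum_{j\notin J}\delta_j-\gamma.
$$
The $V_{x'}$ are the fibres of a closed family of cones. By upper semicontinuity of the
fibre dimension along the vertex section, the estimate holds for every $x'$, and in
particular for $x=(x_j)_{j\in J}$. Let $V'$ be a component of $V_x$ of maximal dimension.
Then $\Phi(V')$ has codimension at most $\gamma$ in
$\prod_{j\in J}(x_j\cup\{0\})\times\prod_{j\notin J}Y_{\mu_j}$. So at most $\gamma$ of the
components $\sigma_{c_j,\mu_j}$, $j\in J$, vanish identically on $V'$. A general
$\sigma\in V'$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:Hilbert}
The class $K_X+\rho L$ is torsion, and $\sum_k\dim R_k\cdot T^k=1/\Pi(T)$.
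\end{lemma}
\begin{proof}
Every deformation of $u_q$ has degree zero on $K_X+\rho L$, so it is contracted by $\psi$.
By density, every $\sigma\in S$ satisfies $\psi(\sigma_{c,0})=\psi(\sigma_{c',0})$ whenever
both arguments are non-zero. Suppose that $\psi$ is not constant. Apply proposition
\ref{prop:Interpolation} for large $\Lambda$, with all $\mu_j=0$, and with the $x_j$ divided
evenly between two points of $|X|$ having different images. This gives a contradiction, so
$K_X+\rho L$ is torsion.

Kodaira vanishing (\cite[theorem 2.1]{MO}) now gives $\chi(X,L^k)=h^0(X,L^k)$ for
$k>-\rho$. This number is $0$ for $k<0$ and $1$ for $k=0$, so lemma \ref{lem:RR} applies.
\end{proof}

Next we compare $R$ with a polynomial ring built from local data. Choose a point
$y\in Y\setminus0$ whose stabilizer has the largest possible order $m$, and choose
$f_0\in R_M$ with $f_0(y)=1$. The hypersurface $U=\{f_0=1\}$ is smooth, and its coordinate
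ring is graded by $\dZ/m$. Choose local coordinates $\xi_1,\ldots,\xi_{d-1}$ on $U$, centered
at $y$ and homogeneous for this grading. Represent their degrees by integers
$w_1,\ldots,w_{d-1}\in\{1,\ldots,m\}$, and put
$$
w_d:=m,\qquad P:=\dC[\xi_1,\ldots,\xi_d],\qquad\deg\xi_i:=w_i.
$$
For $0\neq f\in R_k$, let $v(f)$ be the lowest degree of a monomial in the Taylor series of
$f_{|U}$ at $y$, and let $\mathrm{in}(f)$ be the part of this degree. Notice that
$v(f)\equiv k \bmod m$.

\begin{proposition}\label{prop:Order}
\begin{enumerate}
\item
We have $v(f)\leq k$ for all $0\neq f\in R_k$.
\item
If $R$ and $P$ have the same Hilbert series, they are isomorphic as graded algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item
Include $y$, $f_0$, the $\xi_i$ and $f$ among the data to be reduced modulo $p$. Then $f$
remains non-zero, and near $y$ the function $f_{|U}$ remains in the ideal generated by the
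monomials of degree at least $v(f)$. We apply proposition \ref{prop:Interpolation}. At
$2\gamma+1$ points we prescribe $\mu_j=0$ and an orbit on which $f$ does not vanish. At all
other points we prescribe $\mu_j=1-\frac1m$ and the orbit of $y$. We obtain $\sigma$ with
$\sigma(f)\neq0$, satisfying the second prescription at $\Lambda-4\gamma-1$ points or more.

Let $z$ be a local parameter at such a point, and write $z=\tau^m$. The rule
$$
\eta(f')=\tau^{-(m-1)k'}\sigma(f'),\qquad f'\in R_{k'},
$$
defines an arc $\eta:R\to\dF[[\tau]]$ starting on the orbit of $y$. All exponents of $\tau$
in $\eta(f')$ are congruent to $k'$ modulo $m$. Act on $\eta$ by a unit of $\dF[[\tau^m]]$,
through the $\Gm$-action, so that it starts at $y$ and lies in $U$. This is possible since
$\eta(f_0)\in\dF[[\tau^m]]$ and $p\nmid M$, and it preserves the congruences and the order of
$\eta(f)$. Now $\eta(\xi_i)$ vanishes at $\tau=0$ and has only exponents congruent to $w_i$,
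so its order is at least $w_i$. Hence $\ord_\tau\eta(f)\geq v(f)$, that is,
$\ord_z\sigma(f)\geq k+(v(f)-k)/m$. Counting the zeros of $\sigma(f)$ yields
$$
(\Lambda-4\gamma-1)\Big(k+\frac{v(f)-k}{m}\Big)\leq k\Lambda.
$$
Letting $\Lambda$ tend to infinity, we get $v(f)\leq k$.
\item
By 1., we can define $\bar f=\mathrm{in}(f)\,\xi_d^{(k-v(f))/m}\in P_k$. This embeds the
graded space of $R_k$ for the filtration by $v$ into $P_k$, graded by the exponent of
$\xi_d$. If the dimensions agree, the embedding is bijective. So there are $f_i\in R_{w_i}$
with $\bar f_i=\xi_i$ for $i=1,\ldots,d$. As $f\mapsto\bar f$ is multiplicative, the
monomials of degree $k$ in the $f_i$ have linearly independent initial forms. They are
therefore a basis of $R_k$.\qedhere
\end{enumerate}
\end{proof}

It remains to compute the local weights $w_i$ from $\Pi$. The Riemann-Roch formula alone does
not distinguish $w_i$ from $m-w_i$ well enough for this. The missing information comes from
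a second use of \eqref{eq:Upper}.

\begin{proposition}\label{prop:Ages}
For $\mu\in\frac1m\dZ$ with $0<\mu<1$, we have
$$
\rho\mu+\sum_{i=1}^d\langle-\mu w_i\rangle=N(\mu).
$$
\end{proposition}
\begin{proof}
Write $I(\mu)$ for the left hand side. The smooth connected variety $Y_\mu\setminus0$
contains $y$, so
\begin{equation}\label{eq:Fixed}
\delta(\mu)=\#\{i\,|\,\mu w_i\in\dZ\}.
\end{equation}
It follows that $I(\mu)+I(1-\mu)=\rho+d-\delta(\mu)=N(\mu)+N(1-\mu)$. Hence it suffices to
prove $I(\mu)\geq N(\mu)$ for all $\mu$.

Reduce modulo $p$ and take $\Lambda$ large. Choose $r=\lfloor\Lambda/2\rfloor$ distinct
points $c_1,\ldots,c_r\in C$, and put $\Delta_0=\mu\sum c_j$ and $B=\rho\Lambda+d-rN(\mu)$.
By definition-lemma \ref{def:Sections} and \eqref{eq:Lower},
\begin{equation}\label{eq:Both}
0<B-\gamma\leq\dim S(A,\Delta_0)\leq B.
\end{equation}
For $0\neq\sigma\in S(A,\Delta_0)$, write $\sum_c(\ord_c\sigma)\,c=\Delta_0+E_\sigma$.

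We claim that $\deg E_\sigma<\gamma+1$ for some $\sigma$. Otherwise, $S(A,\Delta_0)$ is
covered by the cones $S(A,\Delta_0+E)$, where $E=\sum\epsilon_c\,c$ is effective of degree
$\gamma+1$ with coefficients in $\frac1M\dZ$. Since $\Lambda$ is large, \eqref{eq:Upper}
applies to them. The divisors $E$ form finitely many families, with one parameter for each
point of the support other than the $c_j$. A point $c=c_j$ lowers the bound $B$ by
$N(\mu+\epsilon_c)-N(\mu)\geq\lceil\epsilon_c\rceil$. Any other point of the support, after
allowing for its parameter, lowers it by
$N(\epsilon_c)-1\geq d\lceil\epsilon_c\rceil-1\geq\lceil\epsilon_c\rceil$. So the union has
dimension at most $B-\gamma-1$. This contradicts \eqref{eq:Both} and proves the claim.

Fix such a $\sigma$, and put $\Delta=\Delta_0+E_\sigma=\sum\nu_c\,c$. We deform $\sigma$
inside $S(A,\Delta)$. Choose a cyclic cover $\pi:C'\to C$ of degree $M$, with group $\Gamma$,
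which is totally ramified over the support of $\Delta$. Then $A'=(\pi^*A)(-\pi^*\Delta)$ is
a $\Gamma$-linearized line bundle. The associated bundle over $C'$ with fibre $Y\setminus0$
is smooth, and $\sigma$ lifts to a $\Gamma$-invariant section $\sigma'$ of it. Conversely,
the invariant sections inject into $S(A,\Delta)$. Let $\cT'$ be the pull-back of the vertical
tangent bundle by $\sigma'$, and put $\cT=(\pi_*\cT')^\Gamma$. As $p\nmid M$, the invariant
deformations of $\sigma'$ have tangent space $H^0(C,\cT)$ and obstructions in $H^1(C,\cT)$.
Therefore
$$
\dim S(A,\Delta)\geq\deg\cT+d-\gamma.
$$
The bundle $\cT'$ is an extension of the pull-back of $T_X$ by $\cO_{C'}$. By lemma
\ref{lem:Hilbert}, its degree is $\rho\deg A'=\rho M(\Lambda-\deg\Delta)$.

We compute the cokernel of $\pi^*\cT\to\cT'$. It vanishes over points outside the support of
$\Delta$, where stabilizers act trivially on the fibre. Let $c$ be in the support, and write
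$z=\tau^M$. Choose coordinates on $Y$ at $\sigma_{c,\nu_c}$ which are homogeneous, of degrees
$a_1,\ldots,a_d$, modulo the denominator of $\nu_c$. A formal section near $\sigma'$ is
invariant iff its $i$-th coordinate lies in $\tau^{M\langle-\nu_ca_i\rangle}\dF[[\tau^M]]$
for all $i$. So the cokernel has length $M\age_c$ over $c$, where
$\age_c:=\sum_i\langle-\nu_ca_i\rangle<d$. We obtain
$$
\deg\cT=\rho\Lambda-\sum_c(\rho\nu_c+\age_c).
$$
If $\nu_c=\mu$, we can take $a_i=w_i$, again because $Y_\mu\setminus0$ is connected and
contains $y$. The contribution of $c$ to the sum is then $I(\mu)$. The support of $E_\sigma$
has at most $M(\gamma+1)$ points. Together with \eqref{eq:Both}, this gives
$$
\rho\Lambda+d-rN(\mu)\geq\dim S(A,\Delta)\geq
\rho\Lambda+d-\gamma-rI(\mu)-(\gamma+1)(\rho+dM).
$$
Divide by $r$ and let $\Lambda$ tend to infinity to get $I(\mu)\geq N(\mu)$.
\end{proof}

The last ingredient is the variant of Franz' lemma mentioned in the introduction.

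\begin{lemma}\label{lem:Franz}
Let $\beta:\dZ/m\to\dZ$ be a function with the following properties.
\begin{enumerate}
\item
For all $j\in\dZ/m$, we have $\sum_{jk=0}\beta(k)=0$.
\item
The number $\lambda(j)=\sum_{jk\neq0}\beta(k)\log(1-\e(jk/m))$, formed with the principal
branch of the logarithm, does not change when $j$ is multiplied by a unit of $\dZ/m$.
\end{enumerate}
Then $\beta=0$.
\end{lemma}
\begin{proof}
Put $\widehat\beta(l)=\sum_k\beta(k)\e(kl/m)$. For a Dirichlet character $\chi$ modulo $m$,
put $b(l)=\sum_{a\in(\dZ/m)^*}\overline{\chi(a)}\widehat\beta(al)$. It suffices to show
$b=0$ for every $\chi$. By 1.\ and M\"obius inversion, $\beta$ has sum zero on each orbit of
$(\dZ/m)^*$. This settles the trivial character.

Let $\chi$ be non-trivial. By 1., the series $\sum_{l\geq1}\widehat\beta(jl)l^{-s}$ tends to
$-\lambda(j)$ as $s$ decreases to $1$. By 2., the series $\sum_{l\geq1}b(jl)l^{-s}$ therefore
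tends to $0$. For a prime $r$, put $(T_rb)(j)=b(rj)$. Since $b(al)=\chi(a)b(l)$ for units
$a$, we have
$$
\sum_{l\geq1}b(jl)l^{-s}=L(s,\chi)\cdot
\Big(\prod_{r|m,\ r\text{ prime}}(1-r^{-s}T_r)^{-1}b\Big)(j).
$$
The operators $T_r$ have norm one for the maximum norm, so the product is defined and
invertible at $s=1$. As $L(1,\chi)\neq0$ by Dirichlet's theorem, we get $b=0$.
\end{proof}

Combining these results gives the main theorem.

\begin{theorem}\label{theo:Main}
Let $(X,L)$ be a polarized orbifold and $\rho=\sum_F(\dim F+1)$. Then $K_X+\rho L$ is nef,
and the following conditions are equivalent.
\begin{enumerate}
\item $K_X+\rho L$ is not ample.
\item $\chi(X,L^{-k})=0$ for $0<k<\rho$.
\item $(X,L)\cong(\dP(w_1,\ldots,w_d),\cO(1))$ for some positive integers $w_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Nefness follows from proposition \ref{prop:Nef}. On $\dP(w)$, the bundles $\cO(-k)$ have no
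cohomology for $0<k<\sum w_i=\rho$, so 3.\ implies 2. By lemma \ref{lem:RR}, 2.\ implies 1.

Assume 1., and use the notation introduced above. The number $\delta(\mu)$ depends only on
the denominator of $\mu$, and it vanishes if this denominator exceeds $m$. Hence there are
integers $\varepsilon_1,\ldots,\varepsilon_m$, a priori of either sign, with
$$
\Pi(T)=\prod_{k=1}^m(1-T^k)^{\varepsilon_k}.
$$
It follows that
\begin{equation}\label{eq:Eps}
\delta(\mu)=\sum_{k\mu\in\dZ}\varepsilon_k,\qquad
N(\mu)=\sum_k\varepsilon_k\lceil k\mu\rceil=\rho\mu+\sum_k\varepsilon_k\langle-k\mu\rangle.
\end{equation}
Put $\beta(k)=\#\{i\,|\,w_i=k\}-\varepsilon_k$ for $1\leq k\leq m$. We check the hypotheses
of lemma \ref{lem:Franz}, writing $\mu=j/m$. The first one follows from \eqref{eq:Fixed},
which also holds for $\mu=0$, and \eqref{eq:Eps}.

The imaginary part of $\lambda(j)$ is
$\pi\sum_{k\mu\notin\dZ}\beta(k)(\frac12-\langle-k\mu\rangle)$. Here
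$\sum_{k\mu\notin\dZ}\beta(k)=0$ by the first hypothesis, and
$\sum_k\beta(k)\langle-k\mu\rangle=0$ by proposition \ref{prop:Ages} and \eqref{eq:Eps}. So
$\lambda(j)$ is real.

For the real part, let $F=[(Y_\mu\setminus0)/\Gm]$. We compute the absolute value of
$(1-\e(\mu)T)^{\delta(\mu)}/\Pi(T)$ at $T=\e(-\mu)$ in two ways. One is the product formula
for $\Pi$. The other is lemma \ref{lem:Hilbert} together with \eqref{eq:RR} and
\eqref{eq:Leading}. The result is
$$
\prod_{k\mu\in\dZ}k^{-\varepsilon_k}\prod_{k\mu\notin\dZ}|1-\e(k\mu)|^{-\varepsilon_k}
=\int_Fc_1(L)^{\dim F}\cdot\prod_{w_i\mu\notin\dZ}|1-\e(w_i\mu)|^{-1}.
$$
Thus $\exp\lambda(j)=\int_Fc_1(L)^{\dim F}\cdot\prod_{k\mu\in\dZ}k^{\varepsilon_k}$, which
depends only on the denominator of $\mu$. This is the second hypothesis.

We conclude that $\beta=0$, so $\Pi(T)=\prod_i(1-T^{w_i})$. By lemma \ref{lem:Hilbert} and
proposition \ref{prop:Order}, $R\cong P$. Finally, $X=[(Y\setminus0)/\Gm]=\dP(w)$ and
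$L=\cO(1)$.
\end{proof}

\begin{corollary}\label{cor:Index}
Let $(X,L)$ be a polarized orbifold.
\begin{enumerate}
\item
If $-K_X$ is numerically equivalent to $nL$ with $n\in\dQ$, then
$$
n\leq\rho(X)\leq\dim H^{\mathrm{ev}}(IX,\dC).
$$
We have $n=\rho(X)$ iff $(X,L)\cong(\dP(w),\cO(1))$ for some $w$, and then both
inequalities are equalities.
\item
If $\cO_X,L,\ldots,L^{r-1}$ is a full exceptional collection in $D^b(X)$, then
$(X,L)\cong(\dP(w),\cO(1))$ for some $w$.
\end{enumerate}
\end{corollary}
\begin{proof}
In 1., $K_X+\rho L$ is numerically equivalent to $(\rho-n)L$, and the theorem applies. In
2., we have $\chi(X,L^{-k})=0$ for $0<k<r$. The complexified Grothendieck group has
dimension $r$, and it is isomorphic to the complexified Chow group of $IX$ (\cite{Toen}).
The powers of $c_1(L)$ on the sectors show that $r\geq\rho$. So condition 2.\ of the theorem
holds.
\end{proof}

\section{Mirror partners of linear free divisors}
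\label{sec:Mirror}

We return to the question from \cite{Sev2}. Let $D=\{h=0\}\subset\dC^n$ be a linear free
divisor, that is, a reduced hypersurface whose logarithmic vector fields have a basis with
linear coefficients. Assume that its linear symmetry group is reductive, and let $f$ be a
linear form in the open orbit of the dual action. Let $G_0=G_0(*D)$ be the Brieskorn lattice
of $f$ on the fibres $h^{-1}(t)$, $t\neq0$, as defined in loc.cit. We need two facts
about it.

First, by \cite[corollary 4.12]{dGMS} and \cite[proposition 3]{Sev2}, $G_0$ has a
$\dC[\theta,t,t^{-1}]$-basis $\omega_1,\ldots,\omega_n$ with
\begin{equation}\label{eq:GM}
n\theta(t\nabla_t-\alpha_i)\,\omega_i=\omega_{i+1},\qquad
(\theta\nabla_\theta+nt\nabla_t)\,\omega_i=(i-1)\,\omega_i.
\end{equation}
Here $\omega_{n+1}\in\dC^*\cdot t\omega_1$ and
$\alpha_1\leq\ldots\leq\alpha_n\leq\alpha_1+1$. In the notation of \cite{Sev2}, this is the
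basis $\widetilde{\underline\omega}$, and $\alpha_i=(i-1-\widetilde\nu_i)/n$. Second, the
Bernstein polynomial $b_h$ has degree $n$. By the main theorem of \cite{Sev1}, its roots
agree modulo $\dZ$, with multiplicities, with the exponents $\alpha_i$ of $G_0$ at $t=0$.

For a polarized orbifold $(X,L)$, let $\star$ be the small quantum product on
$H^{\mathrm{ev}}(IX,\dC)$, in which curves of $L$-degree $\ell$ are counted with the factor
$t^\ell$ (\cite{AGV}). Write $\zeta(F)=\e(-a_F)$. The small quantum connection in the
direction of $L$ is the module
$\cQ(X,L)=\bigoplus_Ft^{a_F}H^{\mathrm{ev}}(F,\dC)\otimes\dC[\theta]((t))$ with
$$
t\nabla_t=t\partial_t+\theta^{-1}c_1(L)\star,\qquad
\theta\nabla_\theta=\theta\partial_\theta-\theta^{-1}c_1(X)\star+\mathrm{Gr}.
$$
Here $\mathrm{Gr}$ multiplies a class by half of its Chen-Ruan degree. The factors $t^{a_F}$
express the descent by the Galois action of $L$, see \cite{Iri}.

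\begin{definition}
A polarized orbifold $(X,L)$ is a mirror partner of $(D,f)$ if $\cQ(X,L)$ and
$G_0\otimes\dC[\theta]((t))$ are isomorphic as modules with connection, after rescaling $t$
by a constant and adding a constant multiple of $d\theta/\theta$ to the connection.
\end{definition}

The isomorphism is not required to respect pairings, unit sections or extensions over $t=0$,
and nothing is assumed about the dimension or the Picard number of $X$.

\begin{theorem}\label{theo:Mirror}
A polarized orbifold $(X,L)$ is a mirror partner of $(D,f)$ if and only if
$(X,L)\cong(\dP(w_1,\ldots,w_d),\cO(1))$ with
\begin{equation}\label{eq:Criterion}
\prod_{i=1}^d(T^{w_i}-1)=\prod_{b_h(\alpha)=0}(T-\e(\alpha)),
\end{equation}
the roots being counted with multiplicity. In particular, there is at most one mirror
partner, and there is one iff \eqref{eq:Criterion} has a solution with $d\geq2$.
\end{theorem}
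\begin{proof}
Let $(X,L)$ be a mirror partner. Comparing ranks gives $\dim H^{\mathrm{ev}}(IX,\dC)=n$. By
\eqref{eq:GM}, the operator $\theta^2\nabla_\theta+n\theta t\nabla_t$ is zero on
$G_0/\theta G_0$. On $\cQ/\theta\cQ$ it is quantum multiplication by $nc_1(L)-c_1(X)$.
Applying it to the unit, we get $c_1(X)=nc_1(L)$. By corollary \ref{cor:Index},
$(X,L)\cong(\dP(w),\cO(1))$ with $\sum w_i=n$.

It remains to compare two explicit connections. Let $(\alpha_i)_{i\in\dZ}$ be a
non-decreasing sequence with $\alpha_{i+n}=\alpha_i+1$. Let $\cH(\alpha)$ be the free
$\dC[\theta]$-module on symbols $e_i$, $i\in\dZ$, with
$$
te_i=e_{i+n},\qquad\theta(t\nabla_t-\alpha_i)e_i=e_{i+1},\qquad
(\theta\nabla_\theta+nt\nabla_t)e_i=ie_i.
$$
For $\theta=1$, this connection has a logarithmic pole at $t=0$ in the basis
$e_1,\ldots,e_n$, with residue eigenvalues $\alpha_1,\ldots,\alpha_n$. So the polynomial
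$\prod_{i=1}^n(T-\e(\alpha_i))$ is an invariant of its formal isomorphism class. Conversely,
this polynomial determines the sequence $\alpha$ up to a shift of the index, and a shift
only adds a multiple of $d\theta/\theta$ to the connection.

Up to the two modifications allowed in the definition, \eqref{eq:GM} identifies $G_0$ with a
module $\cH(\alpha)$ whose polynomial is the right hand side of \eqref{eq:Criterion}. For
$\dP(w)$, let $\alpha'_0\leq\ldots\leq\alpha'_{n-1}$ be the list of the fractions $k/w_j$
with $1\leq j\leq d$ and $0\leq k<w_j$. By \cite{CCLT} (see also \cite{DM}), the classes
$t^{-\alpha'_i}c_1(L)^{\star i}$, $0\leq i<n$, do not depend on $t$ and form a homogeneous
basis of the Chen-Ruan cohomology, and $c_1(L)^{\star n}\in\dC^*\cdot t$. Taking
$e_i=c_1(L)^{\star i}$ identifies $\cQ(\dP(w),\cO(1))$ with
$\cH(\alpha')\otimes\dC[\theta]((t))$, up to the same modifications. Its polynomial is the
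left hand side of \eqref{eq:Criterion}.
\end{proof}

Both outcomes occur. The product of the three maximal minors of a $2\times3$ matrix, which is
the discriminant of the quiver $D_4$, has $b_h=(s+\frac23)(s+1)^4(s+\frac43)$ (see
\cite{Sev1}). Its only mirror partner is $\dP(1,1,1,3)$. The discriminants of binary cubics
and of pairs of ternary quadratic forms are reductive linear free divisors (\cite{GMS}), with
Bernstein polynomials
$$
(s+1)^2(s+\tfrac56)(s+\tfrac76)\qquad\text{and}\qquad
(s+1)^4\big((s+\tfrac34)(s+\tfrac56)(s+\tfrac76)(s+\tfrac54)\big)^2
$$
(see the tables in \cite{Kim}). In both cases, \eqref{eq:Criterion} would require a weight
divisible by $6$, and hence a root in $\frac12+\dZ$. So neither divisor has a mirror partner,
in any dimension.

\begin{thebibliography}{CCLT09}

\bibitem[AB68]{AB} M.~F.~Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for
elliptic complexes II}, Ann. of Math. 88 (1968).

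\bibitem[AGV08]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov-Witten theory of
Deligne-Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[AV02]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable
maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[CCLT09]{CCLT} T.~Coates, A.~Corti, Y.-P.~Lee and H.-H.~Tseng, \emph{The quantum
orbifold cohomology of weighted projective spaces}, Acta Math. 202 (2009).

\bibitem[Che06]{Chen} J.-C.~Chen, \emph{Characterizing projective spaces for varieties with
at most quotient singularities}, arXiv:math/0604522.

\bibitem[CT05]{CT} J.-C.~Chen and H.-H.~Tseng, \emph{Cone theorem via Deligne-Mumford
stacks}, arXiv:math/0505043.

\bibitem[dGMS09]{dGMS} I.~de~Gregorio, D.~Mond and C.~Sevenheck, \emph{Linear free divisors
and Frobenius manifolds}, Compos. Math. 145 (2009).

\bibitem[DM09]{DM} A.~Douai and E.~Mann, \emph{The small quantum cohomology of a weighted
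projective space, a mirror $D$-module and their classical limits}, arXiv:0909.4063.

\bibitem[FJLR26]{FJLR} O.~Fujino, E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{A
characterization of projective space via lengths of extremal rays}, arXiv:2602.22192.

\bibitem[Fra35]{Franz} W.~Franz, \emph{\"Uber die Torsion einer \"Uberdeckung}, J. Reine
Angew. Math. 173 (1935).

\bibitem[Fuj87]{Fuj} T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not
semipositive}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[GMS11]{GMS} M.~Granger, D.~Mond and M.~Schulze, \emph{Free divisors in
prehomogeneous vector spaces}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem[Ion86]{Ion} P.~Ionescu, \emph{Generalized adjunction and applications}, Math. Proc.
Cambridge Philos. Soc. 99 (1986).

\bibitem[Iri09]{Iri} H.~Iritani, \emph{An integral structure in quantum cohomology and
mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).

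\bibitem[Kaw79]{Kaw} T.~Kawasaki, \emph{The Riemann-Roch theorem for complex $V$-manifolds},
Osaka J. Math. 16 (1979).

\bibitem[Kim03]{Kim} T.~Kimura, \emph{Introduction to prehomogeneous vector spaces}, Transl.
Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[KO73]{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective
spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[LZ25]{LZ} C.~Li and Z.~Zhou, \emph{Minimal log discrepancy and orbifold curves},
arXiv:2502.11847.

\bibitem[MM86]{MM} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness},
Ann. of Math. 124 (1986).

\bibitem[MO05]{MO} K.~Matsuki and M.~Olsson, \emph{Kawamata-Viehweg vanishing as Kodaira
vanishing for stacks}, Math. Res. Lett. 12 (2005).

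\bibitem[Mor79]{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann.
of Math. 110 (1979).

\bibitem[Ols06]{Ols} M.~Olsson, \emph{Hom-stacks and restriction of scalars}, Duke Math. J.
134 (2006).

\bibitem[Sev11]{Sev1} C.~Sevenheck, \emph{Bernstein polynomials and spectral numbers for
linear free divisors}, Ann. Inst. Fourier 61 (2011).

\bibitem[Sev13]{Sev2} C.~Sevenheck, \emph{Duality of Gau\ss-Manin systems associated to
linear free divisors}, Math. Z. 274 (2013).

\bibitem[To\"e99]{Toen} B.~To\"en, \emph{Th\'eor\`emes de Riemann-Roch pour les champs de
Deligne-Mumford}, $K$-Theory 18 (1999).

\end{thebibliography}

\end{document}
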